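# Nonasymptotic bounds on the estimation error for Bayesian MCMC without mixing conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rigorous error bounds for MCMC usually rest on quantitative knowledge of how the chain mixes, which is seldom available. We show that it is not needed for a Bayesian model that can be simulated, if data sets of a prescribed prior predictive probability $\eta$ may be excluded. The main result is a computable bound on the bias of any estimator of a posterior expectation. It assumes only a Markov kernel that preserves the posterior, and it leads to fixed-width confidence intervals. We then determine the cost. Under a weak mixing condition, whose constants need not be known, an accurate estimate is certified to precision $\varepsilon$ at confidence $1-\delta$ in about $4\bar\sigma^2\log(1/\delta)/(\eta\varepsilon^2)$ steps, where $\bar\sigma^2$ is the mean asymptotic variance. For small $\eta$ this is optimal among black-box tests, including the constant 4. If the chain can be coupled, the cost of certification is negligible and the total cost is the one suggested by the central limit theorem.

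## 1. Introduction

Consider a posterior expectation that has to be computed by Markov chain Monte Carlo (MCMC). The user would like to stop the simulation when the error is below $\varepsilon$ with high probability, and to have a proof that this is so. Intervals based on the central limit theorem (CLT) are justified only in the limit [14], and they cannot reveal a mode that the chain has never visited.

Łatuszyński, Miasojedow and Niemiro [17, 18] gave nonasymptotic bounds in terms of the asymptotic variance and the regeneration times, and bounded these quantities by drift and minorization conditions. They identified this last step as the bottleneck. It needs a new analysis for each sampler, and such conditions can be exponentially wasteful in high dimension [23]. On the other hand, stationarity cannot in general be detected from the output of a chain [2].

We replace the analysis of the chain by a simulation from the statistical model. If a parameter is drawn from the prior and a data set is drawn given that parameter, then the parameter is an exact sample from the resulting posterior. This fact is familiar from [7, 9, 10]. The difficulty is that it gives only *one* sample from each posterior. We start a chain at that sample, compare it with the estimator, and abandon the data set at a ladder time of the accumulated difference. Section 2 describes this scheme.

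In Section 3 we show that the number of data sets abandoned so far yields an upper confidence bound on the mean absolute bias. Neither irreducibility nor reversibility is required. The bound is, up to a constant factor, no larger than the discrepancy that the same amount of simulation would show on a single data set. In Section 4 we derive confidence intervals that are valid conditionally on the data, for all data outside a set of prior predictive probability $\eta$.

Mixing affects only the cost. Section 5 bounds the cost in terms of the true asymptotic variance. It also shows that for chains which can be coupled, a nonasymptotic interval costs no more, to first order, than the CLT interval. Section 6 proves a lower bound for each individual regenerative sampler, with a matching constant. It shows in particular that black-box tests cannot dispense with the exceptional set. Section 7 gives an example and Section 8 discusses related work.

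## 2. Simulation from the model

Let $(X,Y)$ be a random pair with values in a product of Polish spaces. Here $X$ comprises the parameters and latent variables, and $Y$ is the data. Write $\pi_y$ for the law of $X$ given $Y=y$. We assume that independent copies of $(X,Y)$ can be generated. The quantity of interest is
$$\theta(y):=\int f(x,y)\,\pi_y(dx),\qquad 0\le f\le 1 .$$
Unbounded functions are treated in Remark 4.4. We suppress the second argument of $f$. All kernels are measurable in $y$.

**Assumption 2.1 (Invariance).** For almost every $y$ we can simulate a Markov kernel $P_y$ such that $\pi_yP_y=\pi_y$.

An *estimator* is any randomized algorithm that takes $y$ and returns $Z\in[0,1]$. Put
$$c(y):=\mathbb E(Z\mid Y=y),\qquad v(y):=\operatorname{Var}(Z\mid Y=y),\qquad b(y):=\theta(y)-c(y).$$
We write $b$ for $b(Y)$. The main example is the MCMC average
$$Z=\frac1t\sum_{k=w}^{w+t-1}f(X'_k),\tag{1}$$
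where $(X'_k)$ has kernel $P_y$ and an arbitrary initial distribution. The estimator may also be deterministic, such as a variational approximation. With $f(x,y)=\mathbb I(x\in C(y))$ and $Z\equiv0.95$, the number $b(y)$ is the error in the posterior probability of a reported credible set $C(y)$.

Draw $(X_0,Y)$ from the model and run a chain $(X_k)$ with kernel $P_Y$. Given $Y$, this chain is stationary. In *round* $j=1,2,\dots$ we compute
$$A_j:=\frac1t\sum_{k=(j-1)t}^{jt-1}f(X_k)$$
and a fresh copy $Z_j$ of the estimator for the data $Y$. Given $Y$, the $Z_j$ are independent of each other and of the chain. Sections 3 and 4 use only the following property of the rounds:
$$\text{given } Y,\ (A_j,Z_j)_{j\ge1}\text{ is stationary in }[0,1]^2\text{ with mean }(\theta(Y),c(Y)).\tag{2}$$

Fix a tolerance $\gamma\ge0$. Independently of everything else, draw a fair sign $s\in\{-1,1\}$ and $U$ uniform on $(0,1)$. Define $S_0:=0$ and
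$$S_j:=\sum_{i=1}^j\big[s(A_i-Z_i)-\gamma\big],\qquad D:=\min\{j\ge1:\ S_j\le U\}.$$
A *trial* consists of performing rounds $1,\dots,D$. It may never end. When it ends, we begin an independent trial with new $(X_0,Y,s,U)$.

## 3. Main Theorem

Let $N_B$ be the number of trials completed within a total of $B$ rounds, and put
$$W_k:=S_k-\min_{0\le j\le k}S_j .$$

**Theorem 3.1.** *Let Assumption 2.1 hold and let $0<\delta<1$.*

*(i) With probability at least $1-\delta$, simultaneously for all $B$,*
$$\mathbb E(|b|-\gamma)^+\le\frac{2\log(1/\delta)}{N_B}.$$

*(ii) Stop after $N$ completed trials or after $B$ rounds, whichever comes first. The number $R$ of rounds performed satisfies*
$$\mathbb ER\le N(1+\mathbb EW_B),\qquad\text{and}\qquad \mathbb P(N_B<N)\le \frac{N(1+\mathbb EW_B)}{B}.$$

To judge the size of the bound in (i), let
$$e_B:=\frac1B\,\mathbb E\max_{j\le B}\Big|\sum_{i=1}^j(A_i-Z_i)\Big| .$$
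This is the actual discrepancy between the estimator and the stationary chain when all $B$ rounds are spent on one data set.

**Corollary 3.2.** *Take $\gamma=0$, $\delta\le1/2$ and $C_B:=\min\{1,\,2\log(1/\delta)/N_B\}$. For every $\alpha\in(0,1)$, with probability at least $1-\delta-\alpha$,*
$$\mathbb E|b|\ \le\ C_B\ \le\ \frac{4\log(1/\delta)}{\alpha}\Big(e_B+\frac1B\Big).$$

The proof rests on an exact formula for the length of a trial. Identity (3) below is classical in substance. It is a form of the argument behind the maximal ergodic theorem [8], and related identities are used to study persistence probabilities [3].

**Proposition 3.3.** *For every $k\ge1$ we have $\mathbb P(D>k)=\mathbb EW_k-\mathbb EW_{k-1}$. Moreover,*
$$\mathbb P(D=\infty)\ge\tfrac12\,\mathbb E(|b|-\gamma)^+ .$$

*Proof.* By stationarity, $S_k-\min_{1\le j\le k}S_j$ has the law of $W_{k-1}$. Subtracting this variable from $W_k$ leaves $(\min_{1\le j\le k}S_j)^+$. Hence
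$$\mathbb EW_k-\mathbb EW_{k-1}=\mathbb E\Big(\min_{1\le j\le k}S_j\Big)^+.\tag{3}$$
The minimum is at most $S_1\le1$. So the right side equals $\mathbb P(U<\min_{1\le j\le k}S_j)=\mathbb P(D>k)$.

It follows that $\mathbb P(D=\infty)=\lim_k\mathbb EW_k/k$. Since $W_k\ge S_k^+$, Jensen's inequality conditionally on $(Y,s)$ gives
$$\mathbb EW_k/k\ge\mathbb E(sb-\gamma)^+=\tfrac12\mathbb E(|b|-\gamma)^+.\qquad\square$$

*Proof of Theorem 3.1.* (i) We may assume $\mathbb E(|b|-\gamma)^+>0$, so that $p:=\mathbb P(D=\infty)>0$. The number $N_\infty$ of trials ever completed satisfies $\mathbb P(N_\infty\ge n)=(1-p)^n$. By Proposition 3.3, the inequality can fail for some $B$ only if $N_\infty>\log(1/\delta)/p$. This event has probability at most $\delta$.

(ii) Let $D_1,D_2,\dots$ be independent copies of $D$, representing the successive trials, and put $T:=\sum_{i\le N}\min(D_i,B+1)$. Proposition 3.3 gives $\mathbb ET=N(1+\mathbb EW_B)$. We have $R\le T$, and $N_B<N$ implies $T>B$. Markov's inequality completes the proof. $\square$

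*Proof of Corollary 3.2.* The first inequality is Theorem 3.1 (i). The random sign gives $\mathbb ES_B=0$, so $\mathbb EW_B\le Be_B$. Let $x:=\alpha/(e_B+1/B)$. If $x<1$, the second inequality is trivial. Otherwise part (ii) shows that $N_B\ge\lfloor x\rfloor\ge x/2$ with probability at least $1-\alpha$. $\square$

## 4. Confidence estimation

Given $\varepsilon,\eta,\delta\in(0,1)$ and any budget $B$, set
$$\gamma=\frac\varepsilon2,\qquad N=\Big\lceil\frac{4\log(1/\delta)}{\eta\varepsilon}\Big\rceil .\tag{4}$$
The *ladder test* accepts the estimator if $N$ trials are completed within $B$ rounds. Otherwise it refuses.

**Corollary 4.1.** *Under Assumption 2.1, if $\mathbb P(|b|>\varepsilon)>\eta$, then the ladder test accepts with probability at most $\delta$.*

*Proof.* We have $\mathbb E(|b|-\gamma)^+>\eta\varepsilon/2\ge2\log(1/\delta)/N$. Apply Theorem 3.1 (i). $\square$

It remains to estimate $c(y)$ for the observed $y$ from independent copies of $Z$. We use a two-stage rule in the manner of [12]. Fix $\alpha\in(0,1)$ and $0<\kappa<\alpha/2$. Let $z:=\Phi^{-1}(1-\alpha/2+\kappa)$, where $\Phi$ is the standard normal distribution function. Compute the unbiased sample variance $\hat v$ of $\lceil1/\varepsilon\rceil+1$ copies. Then let $\hat\theta$ be the average of $n$ new copies, where
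$$n:=\Big\lceil\max\Big\{\frac{z^2\hat s^2}{\varepsilon^2},\ \frac1{\kappa^{3/2}\varepsilon}\Big\}\Big\rceil,\qquad \hat s:=\sqrt{\hat v}+\sqrt{2\varepsilon\log(1/\kappa)}.\tag{5}$$

**Lemma 4.2.** *For every $y$, $\ \mathbb P(|\hat\theta-c(y)|>\varepsilon\mid Y=y)\le\alpha$.*

*Proof.* By [22, Theorem 10], for $k$ i.i.d. variables in $[0,1]$ we have $\sqrt v\le\sqrt{\hat v}+\sqrt{2\log(1/\kappa)/(k-1)}$ with probability at least $1-\kappa$. So $v\le\hat s^2$ with that probability. Condition on such a first stage.

If $v\le\kappa n\varepsilon^2$, Chebyshev's inequality bounds the error probability by $\kappa\le\alpha-\kappa$. Otherwise use the Berry–Esseen inequality, whose constant is below $1/2$ [24], together with $\mathbb E|Z-c|^3\le v$. The error probability is then at most
$$2(1-\Phi(z))+(nv)^{-1/2}\le\alpha-2\kappa+(\sqrt\kappa\, n\varepsilon)^{-1}\le\alpha-\kappa.\qquad\square$$

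Now run the ladder test with precision $\varepsilon_1$. If it accepts, report $\hat\theta$ computed with precision $\varepsilon_2$. The last two results combine as follows.

**Corollary 4.3.** *Under Assumption 2.1, either the test accepts with probability at most $\delta$, or*
$$\mathbb P\big(|\hat\theta-\theta(y)|>\varepsilon_1+\varepsilon_2\ \big|\ Y=y\big)\le\alpha$$
*for all $y$ outside a set of prior predictive probability at most $\eta$. In particular, for data drawn from the model, an interval that misses $\theta(Y)$ is reported with probability at most $\max\{\delta,\alpha+\eta\}$.*

The test does not use the observed data, so one run serves all later data sets. The exceptional set is determined by the model and the estimator. Data that fall in it lie in a critical region of level $\eta$ for the model. The guarantee can also be made conditional on any event about $Y$ fixed in advance, because discarding pairs $(X_0,Y)$ on the basis of $Y$ does not change the posteriors.

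**Remark 4.4 (Unbounded functions).** Let $f_M$ be $f$ truncated to $[-M,M]$. Then
$$\mathbb E|\pi_Y(f)-\pi_Y(f_M)|\le\mathbb E(|f(X)|-M)^+ .$$
When $f$ depends on $x$ only, the right side is an integral with respect to the *prior*. Choose $M$ to make it at most $\eta'\varepsilon'$, and apply the procedure to $(f_M+M)/2M$ with both precisions divided by $2M$. By Markov's inequality, Corollary 4.3 then holds for $f$, with $\varepsilon'$ added to the error and $\eta'$ added to $\eta$. The rescaling does not change the ratio of asymptotic variance to squared precision, which is the leading factor in the costs below.

## 5. Bounding the cost I – upper bounds

The assumptions of this section concern efficiency only. The procedures do not use their constants and remain valid if they fail. Write $\bar f:=f-\theta(Y)$.

**Assumption 5.1 (Mixing on average).** The numbers $\phi_r:=\mathbb E|P_Y^r\bar f(X_0)|$ satisfy $\sum_{r\ge1}\phi_r<\infty$.

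Under this assumption the asymptotic variance
$$\sigma^2(y):=\pi_y(\bar f^2)+2\sum_{r\ge1}\pi_y(\bar f\,P_y^r\bar f)$$
exists almost everywhere. By dominated convergence, $t\operatorname{Var}(A_1\mid Y)\to\sigma^2(Y)$ almost surely and in $L^1$ as $t\to\infty$. Put
$$\bar\sigma^2:=\mathbb E\sigma^2(Y),\qquad \bar v:=\mathbb Ev(Y),\qquad \Delta(g):=2\sum_{r\ge1}\min(g,3\phi_r).$$
Note that $\Delta(g)\to0$ as $g\to0$.

We need a version of Kingman's bound on the mean waiting time [15] for dependent input. It is proved in Appendix A.

**Proposition 5.2.** *Let $0<g\le1$ and $\xi_j:=s(A_j-Z_j-b)$. Define $V_0:=0$ and $V_j:=(V_{j-1}+\xi_j-g)^+$. Under Assumptions 2.1 and 5.1,*
$$\sup_j\mathbb EV_j\le\frac g2+\frac{\bar\sigma^2+t\bar v+\Delta(g)}{2gt}.$$

**Theorem 5.3.** *Under Assumptions 2.1 and 5.1, for every $0<g\le\varepsilon/2$ the ladder test satisfies*
$$\mathbb ER\le N\Big[1+\frac g2+\frac{\bar\sigma^2+t\bar v+\Delta(g)}{2gt}+B\,\mathbb E\Big(|b|-\frac\varepsilon2+g\Big)^+\Big].\tag{6}$$
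*The probability of refusal is at most the right side of (6) divided by $B$.*

*Proof.* The variable $W_B$ is the largest sum over a terminal segment, possibly empty, of the first $B$ increments of $S$. The variable $V_B$ is the same function of the increments $\xi_j-g$. Each increment of $S$ is at most $\xi_j-g+(|b|-\gamma+g)^+$. Thus $W_B\le V_B+B(|b|-\gamma+g)^+$. Apply Theorem 3.1 (ii) and Proposition 5.2. $\square$

For the MCMC estimator (1) we also need the initial distribution to be forgotten.

**Assumption 5.4 (Burn-in).** There are $a>0$ and $C<\infty$ such that, for each $w\ge1$, the chains $(X_k)$ and $(X'_k)$ can be coupled given $Y$ so that $\mathbb E|f(X_k)-f(X'_k)|\le Cw^{-1-a}$ for all $k\ge w$.

This holds, for instance, if the total variation distance between the law of $X'_w$ and $\pi_Y$ has mean $O(w^{-1-a})$.

Sometimes such a coupling can be simulated, for example by common random numbers or by the constructions in [13]. We may then use *coupled rounds*. In each of them the stationary chain advances $w+t$ steps jointly with a fresh copy of $(X'_k)$, and $A_j$, $Z_j$ are the two averages over times $w,\dots,w+t-1$ of the round. Property (2) holds for every coupling, so Sections 3 and 4 still apply.

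**Corollary 5.5.** *Let Assumptions 2.1 and 5.1 hold. Fix $\alpha,\eta,\delta$, let $\varepsilon\to0$ and write $\ell:=\log(1/\varepsilon)$. In each case below the test accepts with probability tending to one.*

*(i) Let $Z$ be deterministic given $Y$, with $\mathbb E|b|=o(\varepsilon)$. Take $t=1$ and any $B$ with $\varepsilon^2B\to\infty$ and $\varepsilon B\,\mathbb E|b|\to0$. The expected number of steps in the test is at most*
$$\frac{4\bar\sigma^2\log(1/\delta)+o(1)}{\eta\varepsilon^2}.$$

*(ii) Let Assumption 5.4 hold. Use the estimator (1) with $w=\lceil1/(\varepsilon\ell^2)\rceil$ and $t=\lceil1/(\varepsilon\ell)\rceil$, and take $B=\lceil\ell^2/\varepsilon\rceil$. The expected number of steps of all chains in the test is at most*
$$\frac{16\bar\sigma^2\log(1/\delta)+o(1)}{\eta\varepsilon^2}.$$

*(iii) Suppose in addition that the coupling in Assumption 5.4 can be simulated. Keep $w$ and $t$, and use coupled rounds. Take $\kappa=\min(\alpha/3,\ell^{-1/3})$, $\varepsilon_1=\kappa\varepsilon$, $\varepsilon_2=(1-\kappa)\varepsilon$ and $B=N$. Given the observed data $y$, the expected number of steps in the whole procedure of Corollary 4.3, including the test, is at most*
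$$\frac{[\Phi^{-1}(1-\alpha/2)]^2\,\sigma^2(y)+r_\varepsilon(y)}{\varepsilon^2},\qquad\text{where }\ \mathbb E|r_\varepsilon(Y)|\to0 .$$

*Proof.* (i) Take $g=\varepsilon/2$ in (6). Since $\bar v=0$, the bracket is $(\bar\sigma^2+o(1))/\varepsilon$. Both claims follow from (4) and Theorem 5.3.

(ii) Let $A$ be the average of $f(X_k)$ over $w\le k<w+t$, coupled with $Z$ as in Assumption 5.4. Then
$$\mathbb E|b|\le\mathbb E|A-Z|=O\big((\varepsilon\ell^2)^{1+a}\big).\tag{7}$$
Since $|A-Z|\le1$, Minkowski's inequality gives
$$\sqrt{t\,v(Y)}\le\sqrt{t\operatorname{Var}(A\mid Y)}+\sqrt{t\,\mathbb E(|A-Z|\mid Y)}.\tag{8}$$
The right side tends to $\sigma(Y)$ in $L^2$, so $t\bar v\le\bar\sigma^2+o(1)$.

Both $t$ and $tB\,\mathbb E|b|$ are $o(1/\varepsilon)$. With $g=\varepsilon/2$, the bracket in (6) is therefore at most $(2\bar\sigma^2+o(1))/(t\varepsilon)$. A round takes at most $2t+w=(2+o(1))t$ steps, which gives the cost. The probability of refusal is $O(1/(\varepsilon^2tB))=O(1/\ell)$.

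(iii) Now $N=O(\ell^{1/3}/\varepsilon)$. The test takes at most $2N(w+t)=O(\varepsilon^{-2}\ell^{-2/3})$ steps. It refuses only if some trial lasts more than one round. By (7), this has probability at most $N\,\mathbb E|A-Z|\to0$.

By (5) and Minkowski's inequality, the expected number of copies of $Z$ for the observed data is at most
$$3+\frac{1+\kappa^{-3/2}}{\varepsilon_2}+\frac{z^2}{\varepsilon_2^2}\Big(\sqrt{v(y)}+\sqrt{2\varepsilon_2\log(1/\kappa)}\Big)^2 .$$
Multiply by $\varepsilon^2(w+t)$. Since $w/t\to0$, $t\varepsilon\kappa^{-3/2}\to0$ and $z\to\Phi^{-1}(1-\alpha/2)$, the claim follows from (8). $\square$

Part (iii) is the run length that the CLT prescribes when $\sigma^2(y)$ is known.

## 6. Bounding the cost II – a lower bound

A *black-box test* is an adaptive, possibly randomized, rule with two operations:

- draw a new pair $(X_0,Y)$ and read $Y$ and $f(X_0)$;
- advance any of its stationary chains by one step and read the new value of $f$.

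Its cost $Q$ is the number of values read. It may generate copies of $Z$ free of charge, and it may know the joint law of $Y$ and $Z$. We call it *valid* if it has the property in Corollary 4.1 for every model, invariant kernel and function $f$ with values in $[0,1]$. The ladder test with independent rounds is a valid black-box test.

We show that such a test is expensive on every sampler that satisfies the regeneration conditions of [17, Theorem 3.1].

**Assumption 6.1 (Regeneration).** The law of $Y$ has no atoms. For almost every $y$, the kernel $P_y$ is $\pi_y$-irreducible and satisfies
$$P_y(x,\cdot)\ge\beta_y\,\mathbb I(x\in J_y)\,\nu_y(\cdot)$$
for a probability measure $\nu_y$, with $\beta_y\pi_y(J_y)>0$, measurably in $y$. The length $\tau$ of a regeneration cycle of the split chain has a finite second moment.

**Theorem 6.2.** *Fix a model and a sampler satisfying Assumptions 2.1, 5.1 and 6.1, and estimators with $\mathbb E|b|=o(\varepsilon)$. Fix $\delta$. For each $\varepsilon$ and $\eta$ take a valid black-box test. Suppose that, for each $\eta$, these tests accept in the given model with probability tending to one as $\varepsilon\to0$. Then, in that model,*
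$$\liminf_{\eta\to0}\ \liminf_{\varepsilon\to0}\ \eta\varepsilon^2\,\mathbb EQ\ \ge\ 4\bar\sigma^2\log(1/\delta).$$

Thus Corollary 5.5 (i) is sharp, and Corollary 5.5 (ii) is sharp up to a factor of four. The coupled rounds of part (iii) achieve what no black-box test can.

*Proof.* We may assume $\bar\sigma^2>0$ and $\mathbb EQ<\infty$. The idea is to shift the posterior mean on a small random set of data, and to bound the information that the test can collect about this change.

*Step 1: tours.* For fixed $y$, a *tour* is the string of values of $f$ over one regeneration cycle. Let $m:=\mathbb E_y\tau$ and let $d$ be the sum of $\bar f$ over a tour. We use standard facts from regeneration theory (see [17, Sections 2 and 3]): $\mathbb E_yd=0$ and $\mathbb E_yd^2=m\sigma^2(y)$. By Kac's formula, the stationary sequence $f(X_k)$ starts at a uniform position in a length-biased tour, which we number 0, and continues through i.i.d. tours $1,2,\dots$

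Fix $\kappa\in(0,1)$ and an integer $K$. Truncate $d$ to $[-K,K]$ and centre it. Call the result $\psi$, and let $u:=\mathbb E_y\psi^2$. Both $\psi$ and $d-\psi$ are nondecreasing functions of $d$, so $\mathbb E_y(d\psi)\ge u$.

Let $\mathcal Y_K$ be the set of $y$ for which
$$\sigma^2(y)\le K,\qquad \frac um\ge\max\Big\{\frac1K,\,(1-\kappa)\sigma^2(y)\Big\},\qquad \mathbb E_y\min(\tau,K)\ge(1-\kappa)m .$$
Almost every $y$ with $\sigma^2(y)>0$ belongs to $\mathcal Y_K$ for all large $K$. Hence $s_K:=\mathbb E[\sigma^2(Y);\,Y\in\mathcal Y_K]$ tends to $\bar\sigma^2$. Take $K$ with $s_K>0$, and on $\mathcal Y_K$ put
$$\lambda(y):=(1+\kappa)\frac{\varepsilon m}{u},\qquad \rho(y):=(1+\kappa)\frac{\eta\,\sigma^2(y)}{s_K}.$$
Elsewhere put $\lambda=\rho=0$. We take $\eta$ so small that $\rho\le1/2$, and then let $\varepsilon\to0$.

*Step 2: alternative models.* Give each $y$ a label $+$, $-$ or $0$. For the labels $\pm$, multiply the law of a tour by $1\pm\lambda\psi$. For the label $0$, leave it unchanged.

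Every labelling defines an admissible model with the same law of $Y$ and the same estimator. Its state is a tour with a marked position. The kernel advances the mark and draws a new tour at the end. The posterior is the length-biased tour with a uniform mark, and $f$ reads the marked value.

The likelihood ratio of tour $j\ge1$ is $1\pm\lambda\psi$. That of tour 0 is
$$\frac{1\pm\lambda\psi}{1\pm\lambda\,\mathbb E_y(\tau\psi)/m}.$$
All these ratios lie in $[1-\zeta,1+\zeta]$ for some $\zeta=O(\varepsilon)$ that does not depend on $y$. On $\mathcal Y_K$, a label $\pm$ moves the posterior mean by the amount
$$\frac{\lambda\,\mathbb E_y(d\psi)}{\mathbb E_y[\tau(1\pm\lambda\psi)]}\ge\frac{(1+\kappa)\varepsilon}{1+\zeta}\ge\Big(1+\frac\kappa2\Big)\varepsilon .\tag{9}$$

*Step 3: random labels.* Partition the data space into $M$ cells of equal probability. Attach an independent uniform variable to each cell. Label $y$ by $+$ if the variable of its cell is at most $\rho(y)/2$, by $-$ if it lies in $(\rho(y)/2,\rho(y)]$, and by $0$ otherwise.

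The probability of the set of data with nonzero labels has mean $(1+\kappa)\eta$ and variance at most $1/M$. In the original model, $\mathbb P(|b|\ge\kappa\varepsilon/2)\le\kappa\eta/2$ for small $\varepsilon$. By (9), with probability tending to one as $M\to\infty$, the labelled model has $\mathbb P(|b|>\varepsilon)>\eta$. In that case the test accepts with probability at most $\delta$.

The first $n$ data sets fall in distinct cells, and so receive independent labels, except with probability at most $n^2/M$. Let $M\to\infty$ and then $n\to\infty$. We conclude that the test accepts with probability at most $\delta$ under the law $\mathbb P'$ in which each new data set $y$ independently receives the labels $+,-,0$ with probabilities $\rho(y)/2,\ \rho(y)/2,\ 1-\rho(y)$.

*Step 4: the likelihood ratio.* Enlarge the filtration by revealing each tour in full when the test first reads a value from it. At most $Q$ tours are revealed. For chain $i$, let $L_i^\pm$ be the product of the ratios of its revealed tours, and let $\rho_i:=\rho(Y_i)$. When the test stops, the likelihood ratio of $\mathbb P'$ to the original law $\mathbb P$ is
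$$\Lambda=\prod_i\Big(1-\rho_i+\rho_i\frac{L_i^++L_i^-}2\Big).$$
Let $q$ be the probability of acceptance under $\mathbb P$. Jensen's inequality, on the acceptance event and on its complement, gives
$$\mathbb E(-\log\Lambda)\ge q\log\frac q\delta+(1-q)\log(1-q)=\log\frac1\delta-o(1).\tag{10}$$

*Step 5: the information in one tour.* Consider one chain. Put $\rho':=(1+\kappa)\rho$ and $F(x):=-\log(1-\rho+\rho x)$. The function $F$ is convex in $x$ and concave in $\log x$. Let $H=F$ on $(0,1+\kappa]$, and continue $H$ as an affine function of $\log x$ with a continuous derivative. Then $H\ge F$, $H(1)=0$, and
$$|xH'(x)|\le\rho',\qquad 0\le x^2H''(x)\le\rho'^2+\rho'\,\mathbb I(x>1+\kappa).$$
By convexity of $F$,
$$-\log\Lambda\le\Psi:=\tfrac12\sum_i\big[H_i(L_i^+)+H_i(L_i^-)\big].$$

If $\chi$ has mean zero and $|\chi|\le\zeta$, Taylor's formula gives
$$\mathbb EH(L(1+\chi))-H(L)\le\frac{\mathbb E\chi^2}{2(1-\zeta)^2}\Big[\rho'^2+\rho'\,\mathbb I\big(L(1+\zeta)>1+\kappa\big)\Big].$$
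We apply this to $L^+$ and $L^-$ when tour $j$ is revealed. For small $\varepsilon$ two facts hold.

- If $j\le K$, both indicators vanish, because $(1+\zeta)^{K+1}\le1+\kappa$.
- For every $j$, at most one indicator equals 1. Indeed, each tour after tour 0 multiplies $L^+L^-$ by $1-\lambda^2\psi^2\le1$, so $L^+L^-\le(1+\zeta)^2$.

The conditional mean increment of $\Psi$ is therefore at most
$$\frac{2\zeta^2\rho'^2+\lambda^2u\rho'\,\mathbb I(j>K)}{4(1-\zeta)^2}
\le C'\varepsilon^2\eta^2+\frac{(1+\kappa)^4\,\eta\varepsilon^2}{4(1-\kappa)(1-\zeta)^2s_K}\;m\,\mathbb I(j>K,\ y\in\mathcal Y_K),\tag{11}$$
where $C'$ depends neither on $\varepsilon$ nor on $\eta$.

*Step 6: counting tours.* Call a revealed tour *late* if $j>K$ and $y\in\mathcal Y_K$. All revealed tours of a chain except the last have been read to the end. If the chain has a late tour, then its tours $0,\dots,K$ account for more than $K$ values read, which makes up for the last tour. Hence the sum of $\min(\tau,K)$ over all late tours is at most $Q$.

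Whether a tour is late is known before it is revealed, and on $\mathcal Y_K$ we have $\mathbb E_y\min(\tau,K)\ge(1-\kappa)m$. So the expected sum of $m$ over late tours is at most $\mathbb EQ/(1-\kappa)$.

The increments of $\Psi$ are bounded and their number is integrable, so we may sum (11) up to the stopping time. Together with (10), this gives
$$\log\frac1\delta-o(1)\le\eta\varepsilon^2\,\mathbb EQ\,\Big[C'\eta+\frac{(1+\kappa)^4}{4(1-\kappa)^2(1-\zeta)^2s_K}\Big].$$
Let $\varepsilon\to0$, $\eta\to0$, $K\to\infty$ and $\kappa\to0$, in that order. $\square$

**Remark 6.3.** The theorem also covers tests that are required to be valid only for estimators (1) generated by the same kernel. Adjoin the original state space to each alternative model as a closed set of posterior probability zero, and start $(X'_k)$ there. The alternative is then a sampler trapped in a spurious mode.

## 7. Example

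Consider the hierarchical model
$$\mu_i\sim N(0,1),\qquad u_i\mid\mu_i\sim N(\mu_i,1),\qquad y_i\mid u_i\sim N(u_i,1),$$
independently for $i=1,\dots,p$. The Gibbs sampler alternates between $u$ and $\mu$. Its $\mu$-component is the autoregression
$$\mu'=\frac{\mu+y}4+N\Big(0,\frac58I_p\Big),$$
whose transition operator has norm $1/4$ on centred functions in $L^2(\pi_y)$. For every $f(\mu)\in[0,1]$ we therefore have $\phi_r\le4^{-r}/2$ and $\bar\sigma^2\le5/12$.

Take $\varepsilon=0.01$, $\eta=\delta=0.05$ and $t=1$, so that $N=23966$. Suppose that a deterministic estimate is in fact accurate to $\varepsilon/4$. Then (6) with $g=\varepsilon/4$ shows that, with an unlimited budget, it is accepted after at most $2.2\cdot10^6$ sweeps on average, whatever $p$ is. The test itself uses none of these calculations.

In contrast, every one-step minorization of this chain has exponentially long cycles. Let $q:=\beta\pi(J)=1/\mathbb E\tau$. Both $\pi(dx)P(x,dx')$ and $\pi\otimes\pi$ dominate $q^2\,\pi(\cdot\mid J)\otimes\nu$. So $q^2$ is at most their Hellinger affinity, which is $h^p$ with
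$$h=(15/16)^{1/4}(63/64)^{-1/2}<e^{-0.008}.$$
Thus $\mathbb E\tau\ge e^{0.004p}$. For $p=10^4$, a single regeneration cycle takes more than $10^{17}$ sweeps on average.

## 8. Connections with other results

### 8.1. Related nonasymptotic results

Error bounds for a fixed target, such as those of [11, 17, 18], take drift, spectral gap or mixing constants as input. When these constants are available, the bounds hold for the observed data however it was generated, and they allow improper priors. Our results require a model that can be simulated, and they exclude a set of data. In exchange they need no such constants.

This different setting is why the results do not conflict with the impossibility theorems in [2, 25] or with the worst-case hardness proved in [4]. Couplings give unbiased estimators [13] and estimable bounds on the distance to stationarity [5]. A finite-sample guarantee for those methods still needs control of the tail of the meeting time.

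The closest result is due to Aldous and Bandyopadhyay [1]. They construct always-valid intervals for a reversible chain from order $n$ exact samples of the *same* target, with length of order $\log n/n$ when the chain mixes well. The principle that mixing should affect efficiency but not validity appears there, and they relate it to earlier self-testing algorithms. We need no exact sample from the posterior of the observed data, and only one from each simulated posterior. We also avoid reversibility and the logarithmic loss.

Abandoning a sequence when a random walk first falls below a level is the CUSUM strategy for finding a rare anomalous i.i.d. sequence [16, 21]. Lower bounds by hiding a rare alternative are used in [21], and for mixtures of coins in [20]. Theorem 3.1 needs neither independence nor a likelihood. Theorem 6.2 identifies the asymptotic variance and the exact constant for Markov chains.

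### 8.2. Diagnostics based on simulated data

The joint distribution test [9] and simulation-based calibration [7, 26] control the probability of rejecting a correct algorithm. Passing them does not bound the error. For example, an algorithm that ignores the data and samples from the prior passes rank checks on functions of the parameter. The ladder test controls the opposite error, that of accepting an inaccurate algorithm.

Grosse, Ancha and Roy [10] use the simulated parameter to bound, in expectation, a symmetrized Kullback–Leibler divergence. Their method applies to importance samplers on extended spaces, such as annealed importance sampling. Domke [6] treats approximations with tractable densities. The realised coverage of an approximate credible set is estimated by simulation in [19], and short MCMC runs give *lower* bounds on the error of an approximation in [27]. To our knowledge, none of these methods gives a finite-sample upper bound on the error of an ordinary ergodic average.

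## Appendix A. Proof of Proposition 5.2

Write $V_j=V_{j-1}+\xi_j-g+I_j$. Since $|\xi_j|\le2$, we have $0\le I_j\le3$. The sequence $(\xi_j)$ is stationary and centred, and
$$\frac1n\,\mathbb E\Big(\sum_{j\le n}\xi_j\Big)^2\to\frac{\bar\sigma^2}t+\bar v .\tag{12}$$
Identity (3), applied to the increments $\xi_j-g$, gives
$$0\le\mathbb EV_j-\mathbb EV_{j-1}\le2\,\mathbb P\Big(\sum_{i\le j}\xi_i>gj\Big).$$
The right side tends to zero by (12). Hence $\mathbb EV_j$ is nondecreasing and $\mathbb EI_j\to g$.

Take expectations in $V_j^2\le(V_{j-1}+\xi_j-g)^2$ and sum over $j\le n$. In the term $\mathbb E(V_{j-1}\xi_j)$, substitute $V_{j-1}=\sum_{i<j}(\xi_i-g+I_i)$. This yields
$$2g\sum_{j\le n}\mathbb EV_{j-1}\le ng^2+\mathbb E\Big(\sum_{j\le n}\xi_j\Big)^2+2\sum_{i<j\le n}\mathbb E(I_i\xi_j).\tag{13}$$

The variable $I_i$ is determined by $Y$, $s$, $X_0,\dots,X_{it-1}$ and $Z_1,\dots,Z_i$. Given these variables, $Z_j-c(Y)$ has mean zero for $j>i$, and $\bar f(X_{it-1+r})$ has mean $P_Y^r\bar f(X_{it-1})$. Since $|\bar f|\le1$,
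$$\sum_{j=i+1}^n\mathbb E(I_i\xi_j)\le\frac1t\sum_{r\ge1}\mathbb E\big[I_i\,|P_Y^r\bar f(X_{it-1})|\big]\le\frac1t\sum_{r\ge1}\min(\mathbb EI_i,\,3\phi_r).$$
By dominated convergence, the last expression tends to $\Delta(g)/(2t)$ as $i\to\infty$. Divide (13) by $n$ and let $n\to\infty$ to obtain
$$2g\sup_j\mathbb EV_j\le g^2+\frac{\bar\sigma^2}t+\bar v+\frac{\Delta(g)}t.\qquad\square$$
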